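\documentclass[12pt,aps,prd,preprint,tightenlines,amsmath,amssymb,nofootinbib]{revtex4}

\newcommand{\ga}{g_{a\gamma\gamma}}
\newcommand{\kev}{\text{keV}}
\newcommand{\mev}{\text{MeV}}
\newcommand{\gev}{\text{GeV}}
\newcommand{\tev}{\text{TeV}}
\newcommand{\cm}{\text{cm}}
\newcommand{\m}{\text{m}}
\newcommand{\murad}{\mu\text{rad}}
\newcommand{\iab}{\text{ab}^{-1}}

\begin{document}

\title{Short-Lived ALPs at the LHC: \\ A Photon Beam Dump with a Seven Meter Baseline}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Axion-like particles (ALPs) with an $a\gamma\gamma$ coupling would be produced at the LHC when forward photons strike the TAXN neutral particle absorber. FASER can see them only if they survive for another 340 m. We propose to cut this distance to 7 m. The detector is a tungsten plug, a narrow decay cavity, and a small calorimeter, placed between the beam pipes behind the TAXN, and the signal is an electromagnetic shower above 3 TeV. Starting from the photon spectrum measured by LHCf, we find at least 3 signal events in $3~\iab$ for $\ga = 6\times 10^{-5} - 1.5\times 10^{-3}~\gev^{-1}$ at $m_a = 100~\mev$, and for masses up to 520 MeV. We also derive an upper bound on the coupling that a beam dump can probe, valid for any detector size and including all shower generations. For $m_a = 50-400~\mev$, our reach exceeds this bound for FASER, FASER2, and SHiP by a factor of about 3 to 4. Requiring 30 events lowers the largest coupling at 100 MeV by 14\% and the mass reach to 300 MeV. Analytic estimates indicate at most a few tens of background events. These estimates still have to be tested by simulation.
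\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Light, weakly-coupled particles have become a central target of accelerator experiments, and the axion-like particle (ALP) coupled to two photons is one of the standard examples. Beam dumps constrain ALPs that live long enough to cross a shield~\cite{Dolan,Dobrich,NA64}. Photoproduction and $e^+e^-$ experiments constrain ALPs that are produced often enough to be seen above a di-photon continuum~\cite{Aloni,BelleII}. For masses of tens to hundreds of MeV, a band of couplings between these two regimes remains open.

Feng, Galon, Kling, and Trojanowski observed that the LHC is itself a photon beam dump~\cite{FGKT}. Photons from the interaction point (IP) hit the neutral particle absorber, called the TAXN at the high-luminosity LHC (HL-LHC), and convert to ALPs through the Primakoff process. These authors found that FASER, 480 m from the IP, could probe $m_a \sim 30-400~\mev$ and $\ga \sim 10^{-6}-10^{-3}~\gev^{-1}$. The projection was later extended to FASER2~\cite{FASERreach}, and FASER has now carried out a search~\cite{FASERalp}. Electromagnetic cascades have also been shown to greatly improve SHiP's reach at small couplings~\cite{Patrone}.

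Progress toward larger couplings is harder. The largest accessible coupling depends only logarithmically on luminosity and is set mainly by the ratio of beam energy to baseline. This ``ceiling'' was analyzed in Refs.~\cite{Dutta,Kim}. It has motivated proposals to use the CMS calorimeters as a dump~\cite{Dutta} and to build compact experiments with short baselines~\cite{Kim,DAMSA}.

Two earlier studies are especially close to ours. The original FASER proposal~\cite{FASER} included a near location behind the absorber. It remarked that dark photons made in the absorber would give access to shorter lifetimes there, but the ALP study~\cite{FGKT} considered only the far location. Kim, Yu, Park, and Kim~\cite{Kim} studied ALPs at the dump that receives the LHC beams at the end of each fill. For a 10 m baseline and a 20 GeV photon threshold, they found $6.8\times 10^7$ di-photon-like background events per year. They suggested that kinematic cuts could remove these and left the verification to future work.

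In this study, we show how a baseline of a few meters can be combined with the LHC's energy while keeping the estimated background small. The main idea is to use a threshold of 3 TeV. This costs little signal near the ceiling, where only the most energetic ALPs survive. It confines the signal to a spot of centimeter size, which fits between the beam pipes. It also forces background particles to travel almost parallel to the beam, so that 2 cm of tungsten beside the detector acts as a shield meters thick. Because the TAXN is fed by about 140 collisions per bunch crossing, rather than by whole bunches of $2\times 10^{11}$ protons, muons can be vetoed one at a time.

We collect the relevant ALP properties in Sec.~\ref{sec:properties} and calculate the signal in Sec.~\ref{sec:production}. In Sec.~\ref{sec:reach} we give the reach and compare it with that of other experiments. Backgrounds are estimated in Sec.~\ref{sec:detection}, and we conclude in Sec.~\ref{sec:conclusions}. Appendices~\ref{sec:flux}, \ref{sec:bound}, and \ref{sec:hadrons} treat the photon flux, the bound on other beam dumps, and the attenuation of hadrons. All of our results are analytic, and we use no simulation.

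\section{Properties of Axion-Like Particles}
\label{sec:properties}

We adopt the model of Ref.~\cite{FGKT},
\begin{equation}
\mathcal{L} \supset \frac12 \partial_\mu a\, \partial^\mu a - \frac12 m_a^2 a^2 - \frac14 \ga\, a F^{\mu\nu}\widetilde F_{\mu\nu} \ ,
\end{equation}
in which the ALP decays to two photons with width $\Gamma_a = \ga^2 m_a^3/(64\pi)$. An ALP with energy $E \gg m_a$ has mean decay length $\bar d_a = E/k$, where
\begin{equation}
k \equiv m_a \Gamma_a = 2.52~\frac{\tev}{\m}
\left[\frac{\ga}{10^{-3}~\gev^{-1}}\right]^2
\left[\frac{m_a}{100~\mev}\right]^4 .
\label{eq:k}
\end{equation}
The probability to survive a baseline $L$ is $e^{-kL/E}$. A beam dump can typically afford about ten decay lengths, and so it reaches $k \sim 10E/L$. With $E \sim 4~\tev$, this is $k \sim 0.1~\tev/\m$ for $L = 340~\m$ and $k \sim 6~\tev/\m$ for $L = 7~\m$. We therefore expect to gain a factor of about $\sqrt{340/7} \approx 7$ in coupling at fixed mass.

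\section{ALP Production and Decay behind the TAXN}
\label{sec:production}

\subsection{Detector Layout}

We use the TAXN geometry of Ref.~\cite{FGKT}. The absorber begins 130 m from the IP, is 3.5 m long, and has a copper core. The beams pass through two holes of radius 4.25 cm, whose centers are 14.8 cm apart. At the CMS IP, the HL-LHC beams will cross vertically~\cite{PPS} with a half angle of $250~\murad$~\cite{TDR}. The line of sight (LOS) then meets the TAXN 3.25 cm above the plane of the hole centers and 3.8 cm from the edge of either hole.

Directly behind the TAXN, we place a tungsten block through which the two holes continue. Along the LOS it consists of a solid plug 3.5 m long, an empty cavity 2 m long with radius 1.5 cm, and an imaging electromagnetic calorimeter. Thin pixel layers at both ends of the cavity veto charged particles. At least $b = 2.3~\cm$ of tungsten separates the cavity from each beam hole.

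Let $L$ be the distance from the front of the TAXN to the start of the cavity, and let $\Delta$ be the length of the cavity. Besides this main benchmark, we show signal rates for a second position, downstream of the D2 separation dipole:
\begin{equation}
\textbf{A:}\ \ L = 7~\m,\ \Delta = 2~\m \ ; \qquad
\textbf{B:}\ \ L = 25~\m,\ \Delta = 2~\m \ .
\end{equation}
In both cases we require a shower with energy above $E_c = 3~\tev$ within $\theta_D = 100~\murad$ of the LOS, as seen from the IP. For benchmark A, this is a fiducial radius of 1.4 cm. We assume an integrated luminosity of $3~\iab$, corresponding to $N_{\text{inel}} = 2.4\times 10^{17}$ inelastic collisions.

\subsection{Forward Photon Flux}

LHCf has measured the inclusive photon spectrum for $\theta < 35.5~\murad$ at $\sqrt s = 13~\tev$~\cite{LHCf}. Table~\ref{tab:flux} gives these data, summed into four bins with cross sections $\sigma_i$. We discard photons above 5 TeV, where the measurement is consistent with zero. We also ignore the increase in flux from 13 to 14 TeV.

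Our fiducial cone is wider than the measured one, and at the HL-LHC the photon directions are smeared by the beam divergence. In Appendix~\ref{sec:flux} we fit an angular profile to the two angular ranges measured by LHCf. For this profile, we show that the net effect is to multiply $\sigma_i$ by at least the factor $K_i$ in Table~\ref{tab:flux}. The number of photons we use is $n_i = K_i \sigma_i \times 3~\iab$.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lcccc}
Energy bin [TeV] & 3.0--3.4 & 3.4--4.0 & 4.0--4.5 & 4.5--5.0 \\ \hline
$\sigma_i$ [$\mu$b] & 10.24 & 7.32 & 2.16 & 0.69 \\
$K_i$ & 2.9 & 2.4 & 2.1 & 1.8 \\
$n_i$ [$10^{13}$] & 8.9 & 5.3 & 1.36 & 0.37
\end{tabular}
\end{ruledtabular}
\caption{Photon cross sections $\sigma_i$ for $\eta > 10.94$, from Table A.2 of Ref.~\cite{LHCf}, the angular factors $K_i$, and the numbers of photons $n_i$ that hit the TAXN within the fiducial cone.}
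\label{tab:flux}
\end{table}

\subsection{Primakoff Conversion}

The cross section for $\gamma N \to aN$ at a small scattering angle $\theta$ is~\cite{Tsai86,FGKT}
\begin{equation}
\frac{d\sigma_{\text{Prim}}}{d\theta} = \frac14 \ga^2 \alpha Z^2 F^2(t) \frac{E^4\theta^3}{t^2} \ , \qquad
t = t_0 + E^2\theta^2 \ , \qquad t_0 = \frac{m_a^4}{4E^2} \ .
\end{equation}
The nucleus takes negligible energy, so the ALP inherits the photon energy $E$. We use the elastic form factor~\cite{Tsai74}
\begin{equation}
F(t) = \frac{t}{t + t_{\text{atom}}}\, \frac{1}{1 + t/t_{\text{nuc}}} \ ,
\end{equation}
with $\sqrt{t_{\text{atom}}} = Z^{1/3}m_e/111$ and $t_{\text{nuc}} = 0.164\,A^{-2/3}~\gev^2$. For copper, $\sqrt{t_{\text{atom}}} = 14.1~\kev$ and $\sqrt{t_{\text{nuc}}} = 101.5~\mev$.

Set $u = E^2\theta^2$ and $\mu = t_0 + t_{\text{atom}} \ll t_{\text{nuc}}$. The total cross section is then $\sigma_{\text{Prim}} = \frac14 \ga^2\alpha Z^2 \chi$, where
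\begin{equation}
\chi = \frac12 \int_0^\infty \frac{u\, du}{(u+\mu)^2 (1+u/t_{\text{nuc}})^2}
= \frac12 \ln\frac{t_{\text{nuc}}}{\mu} - 1 \ ,
\end{equation}
up to terms suppressed by $\mu/t_{\text{nuc}}$. Since $\chi$ grows with $E$, we evaluate it at 3 TeV. For $m_a = 50$, 100, 200, 300, 400, and 500 MeV, this gives $\chi = 7.88$, 7.87, 7.78, 7.50, 7.12, and 6.74.

The photon is otherwise absorbed by pair production. The radiation length of copper is $12.86~\text{g}/\cm^2$~\cite{PDG}, which corresponds to $\sigma_{\text{conv}} = 6.38$ barn. The probability that a photon becomes an ALP is therefore
\begin{equation}
\frac{\sigma_{\text{Prim}}}{\sigma_{\text{conv}}} = P_0 \left[\frac{\ga}{\gev^{-1}}\right]^2 , \qquad P_0 = 9.36\times 10^{-5}\, \chi \ .
\label{eq:P}
\end{equation}
Conversion takes place in the first few centimeters of the TAXN. The nuclear form factor restricts the scattering angle to $\theta \lesssim \sqrt{t_{\text{nuc}}}/E_c \approx 34~\murad$. This displaces the ALP by less than 1 mm in either benchmark, so the ALP spot coincides with the photon spot.

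\subsection{ALP Decays in the Cavity}

The two decay photons have a typical opening angle of $2m_a/E$. Their separation at the calorimeter is about 1 mm or less, and we treat them as one shower. The number of signal events is
\begin{equation}
N = P_0 \left[\frac{\ga}{\gev^{-1}}\right]^2 \sum_i n_i\, f(E_i) \ , \qquad
f(E) = e^{-kL/E}\left(1 - e^{-k\Delta/E}\right) ,
\label{eq:N}
\end{equation}
where we take $E_i$ to be the lower edge of each bin.

This choice underestimates the rate at short lifetimes. Indeed,
\begin{equation}
\frac{d\ln f}{d(1/E)} = -kL + \frac{k\Delta}{e^{k\Delta/E}-1} \le E - kL \ ,
\end{equation}
so $f$ increases with $E$ across every bin when $kL \ge 5~\tev$. This condition holds at all of the largest couplings and masses quoted below. At long lifetimes $f \propto 1/E$ and $N \propto \ga^4$. There the binning shifts the smallest accessible coupling by at most $(4.0/3.4)^{1/4} - 1 \approx 4\%$.

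Using Eq.~(\ref{eq:k}) to eliminate $\ga$, we can write
\begin{equation}
N = \frac{P_0\, Y(k)}{2.52\times 10^{6}} \left[\frac{100~\mev}{m_a}\right]^4 , \qquad
Y(k) = \frac{k}{\tev/\m}\sum_i n_i f(E_i) \ .
\label{eq:Y}
\end{equation}
The single function $Y(k)$ thus determines the yield throughout the $(m_a,\ga)$ plane. Its values for benchmark A are listed in Table~\ref{tab:Y}.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lcccccccccc}
$k$ [TeV/m] & 0.01 & 0.1 & 0.8 & 2 & 3 & 4 & 5 & 6 & 7 & 8 \\ \hline
$Y$ [$10^{10}$] & 0.97 & 77 & 876 & 314 & 72.8 & 14.7 & 2.90 & 0.573 & 0.115 & 0.024
\end{tabular}
\end{ruledtabular}
\caption{The function $Y(k)$ of Eq.~(\ref{eq:Y}) for benchmark A. Its maximum is at $k \approx 0.8~\tev/\m$.}
\label{tab:Y}
\end{table}

\section{Sensitivity Reach}
\label{sec:reach}

The upper part of Table~\ref{tab:reach} shows the couplings for which Eq.~(\ref{eq:N}) gives $N \ge 3$ and $N \ge 30$. The first criterion is that of Ref.~\cite{FGKT}, and it assumes full efficiency and no background. The second leaves room for a background of order ten events and some loss of efficiency.

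For example, at $m_a = 100~\mev$ we have $P_0 = 7.37\times 10^{-4}$, and $N \ge 3$ requires $Y \ge 1.03\times 10^{10}$. For benchmark A this means $0.010 \le k/(\tev/\m) \le 5.6$, or
\begin{equation}
6.4\times 10^{-5}~\gev^{-1} \le \ga \le 1.5\times 10^{-3}~\gev^{-1} \ .
\end{equation}
The largest accessible mass follows from the maximum of $Y$, which is $8.76\times 10^{12}$ for benchmark A and $8.2\times 10^{11}$ for benchmark B. Benchmark A reaches $m_a = 520~\mev$, at $\ga = 2.1\times 10^{-5}~\gev^{-1}$.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lcccccc}
$m_a$ [MeV] & 50 & 100 & 200 & 300 & 400 & $m_a^{\text{max}}$ [MeV] \\ \hline
A, $N\ge 3$ & 1.3--68 & 0.64--15 & 0.33--3.1 & 0.23--1.2 & 0.19--0.56 & 520 \\
A, $N\ge 30$ & 2.3--61 & 1.2--13 & 0.63--2.5 & $\approx 0.6$ & none & 300 \\
B, $N\ge 3$ & 1.3--33 & 0.65--7.1 & 0.35--1.3 & none & none & 295 \\
B, $N\ge 30$ & 2.3--29 & 1.2--5.7 & none & none & none & 170 \\ \hline
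FASER, FASER2 & $<17$ & $<3.8$ & $<0.87$ & $<0.36$ & $<0.19$ & \\
SHiP & $<15$ & $<3.5$ & $<0.83$ & $<0.35$ & $<0.19$ & \\
DarkQuest & $<23$ & $<5.4$ & $<1.3$ & $<0.54$ & $<0.29$ & \\
8 GeV tabletop & $<38$ & $<8.9$ & $<2.1$ & $<0.90$ & $<0.49$ &
\end{tabular}
\end{ruledtabular}
\caption{Couplings $\ga$ in units of $10^{-4}~\gev^{-1}$. Top: ranges accessible to benchmarks A and B with $3~\iab$, and the largest accessible masses. Bottom: upper bounds from Eq.~(\ref{eq:ceiling}) on the couplings for which other beam dumps can obtain 3 events.}
\label{tab:reach}
\end{table}

These results are not very sensitive to the photon flux. The downward uncertainties of the LHCf points we use are about 10--30\%. Lowering the whole flux by 30\% reduces the largest coupling at 100 MeV by 2\% and the mass reach by less than 9\%. Setting $K_i = 1$, so that the flux is not extrapolated to larger angles at all, reduces this coupling by 5\% and the mass reach to about 410 MeV.

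To compare with other experiments, we use a bound that does not depend on their acceptance. Consider $N_p$ beam particles of energy $E_0$, and suppose that ALPs are produced by Primakoff conversion at least a distance $L$ before the decay volume. In Appendix~\ref{sec:bound} we sum over all generations of shower photons and show that, for $kL \ge 2E_0$,
\begin{equation}
N \le 3.2\times 10^{-3}\, N_p \left[\frac{\ga}{\gev^{-1}}\right]^2 e^{-kL/E_0} \ .
\label{eq:ceiling}
\end{equation}
The lower part of Table~\ref{tab:reach} gives the largest $\ga$ for which the right-hand side is 3, with the following choices of $(E_0, L, N_p)$:
\begin{itemize}
\item FASER and FASER2: $(7~\tev,\ 330~\m,\ 2.4\times 10^{17})$. This covers a detector of any size at or beyond FASER's location, for ALPs produced in or before the TAXN.
\item SHiP~\cite{Patrone}: $(400~\gev,\ 32~\m,\ 6\times 10^{20})$.
\item DarkQuest~\cite{DarkQuest}: $(120~\gev,\ 4~\m,\ 10^{20})$. This row also bounds the 400 GeV, 16 m setup of Ref.~\cite{Kim}, which has smaller $E_0/L$ and $N_p$.
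\item An 8 GeV tabletop experiment: $(8~\gev,\ 0.1~\m,\ 10^{20})$. We choose these values as a generous envelope for proposals such as Ref.~\cite{DAMSA}.
\end{itemize}
The SHiP and DarkQuest baselines have been shortened by 1.5 m and 1 m to allow for production inside the target.

With the common criterion $N \ge 3$, benchmark A exceeds all four bounds at every mass shown. Its largest coupling is 2.9 to 4.1 times the FASER bound and 2.9 to 4.6 times the SHiP bound. These ratios understate the gain, because Eq.~(\ref{eq:ceiling}) allows every beam particle to give all of its energy to one photon. Benchmark B exceeds the FASER bound by a factor of 1.5 to 2 for $m_a = 50-200~\mev$.

As a concrete case, take $m_a = 150~\mev$ and $\ga = 2.5\times 10^{-4}~\gev^{-1}$, a point that is to our knowledge unconstrained. Here $k = 0.80~\tev/\m$, and benchmark A has 500 events. Equation~(\ref{eq:ceiling}) allows fewer than $10^{-8}$ events at FASER2 or SHiP and fewer than 0.1 at DarkQuest. At $m_a = 200-300~\mev$, benchmark A extends up to couplings of order $10^{-4}~\gev^{-1}$, the level of the best Belle II limits~\cite{BelleII}. At the lowest masses, part of the accessible range is already excluded by NA64~\cite{NA64} and by PrimEx data~\cite{Aloni}.

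The LHC dump setup of Ref.~\cite{Kim} needs a separate comparison. It has the same beam energy as ours, a 10 m baseline, and $1.1\times 10^{17}$ protons per year. Near our largest couplings, it would therefore also have only a handful of signal events, against background fluctuations of $\sqrt{6.8\times 10^7} \approx 8\times 10^3$. If that background could be removed, its ceiling would be close to ours, and the idealized 1 m baseline also shown in Ref.~\cite{Kim} would go higher. Our advantage over this proposal thus lies mainly in the background, to which we now turn.

\section{Detection of the Signal and Backgrounds}
\label{sec:detection}

The signal is a narrow electromagnetic shower above 3 TeV, inside the fiducial radius, with no charged track pointing to it. FASER has used the same unresolved signature with a 1.5 TeV threshold~\cite{FASERalp}. LHCf measures showers of this energy in towers a few centimeters wide, with energy and position resolutions better than 5\% and $200~\mu\m$~\cite{LHCf}. In this section we consider benchmark A. Unlike the signal rates above, the numbers here are order-of-magnitude estimates.

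\emph{Hadrons from the front.} The TAXN and the plug are together more than 1200 radiation lengths thick, so photons and electrons from the IP do not get through. In Appendix~\ref{sec:hadrons} we find that about 20 hadrons above threshold would emerge if the full beam energy of every collision were aimed at the detector.

\emph{Hadrons from the side.} A hadron may travel down a beam hole and then scatter toward the cavity. With energy above $E_c$ and transverse momentum $p_T$, it must cross at least $bE_c/p_T$ of metal. This is 6.9 m for $p_T = 10~\gev$. It is still 1.2 m for $p_T = 57~\gev$, the kinematic limit for a 7 TeV hadron striking a nucleon at rest. With a deliberately hard $p_T$ spectrum and one 7 TeV hadron hitting the wall in every collision, Appendix~\ref{sec:hadrons} again gives about 20 hadrons. Neither hadron estimate uses the charged particle veto or the shower shape. A combined rejection factor of 10 from these would leave a few events.

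\emph{Neutrinos.} For neutrinos from near the IP, the number of interactions depends on the detector's solid angle and column density, and not on its distance. The FASER search had an expected neutrino background of $0.44 \pm 0.39$ events in $57.7~\text{fb}^{-1}$, for $\theta < 210~\murad$ and $E > 1.5~\tev$~\cite{FASERalp}. This scales to 23 events in $3~\iab$. Our solid angle is four times smaller and our threshold is twice as high, so with a similar selection we expect a few events at most.

\emph{Muons.} A photon converts to a muon pair with probability of about $2(m_e/m_\mu)^2 \approx 5\times 10^{-5}$. The flux in Table~\ref{tab:flux} then gives of order $10^{10}$ multi-TeV muons. Meson decays inside the absorber add little, since a 3 TeV pion has a decay length of 170 km. The probability that a muon radiates most of its energy is also at most about $5\times 10^{-5}$ per radiation length. Allowing ten radiation lengths at the end of the plug and the front of the calorimeter, we find up to $5\times 10^6$ showers. Each is accompanied by a muon track, and so the veto inefficiency must be about $10^{-7}$. Four independent layers that are each 99\% efficient would suffice. The veto must be matched in position to the shower, so that unrelated soft particles do not reject the signal.

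These muons also show why the TAXN is a better dump for this purpose than the LHC's actual beam dump. Spread over $1.7\times 10^{15}$ bunch crossings, they amount to about $10^{-5}$ per crossing. The same yield per proton would give about $10^4$ multi-TeV muons in every dumped bunch.

\emph{Pile-up.} A 3.5 kg calorimeter that absorbs a total dose of 10 MGy receives on average 130 GeV per crossing. If the dose is below this level, the mean pile-up is far below threshold. We have not calculated the dose or the rate of rare, large deposits from showers that develop beside the calorimeter. The latter would have to be rejected by their lateral profile.

The sources we have estimated add up to a few tens of events before hadron rejection and to about ten or fewer after it. The $N \ge 3$ and $N \ge 30$ rows of Table~\ref{tab:reach} bracket the sensitivity for a background of this size.

\section{Conclusions}
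\label{sec:conclusions}

The LHC sends more than $10^{14}$ photons above 3 TeV into a spot a few centimeters wide on the TAXN during the HL-LHC era. We have studied a detector that looks for the ALPs they produce after 7 m of shielding, instead of the 340 m assumed in Ref.~\cite{FGKT}. With the same three-event criterion, it reaches $\ga = 1.5\times 10^{-3}~\gev^{-1}$ at $m_a = 100~\mev$ and extends the mass reach from about 400 MeV to 520 MeV. Its largest couplings are about 3 to 4 times higher than FASER, FASER2, or SHiP could reach with a detector of any size. Those experiments remain more sensitive at small couplings.

The signal rate rests on the Primakoff cross section, a measured photon spectrum, and a mild extrapolation in angle. Two things remain to be established. First, the backgrounds and radiation dose need a full simulation of the region behind the TAXN. Second, benchmark A needs about 6 m of beam line in a region that is assigned to collimators, so these would have to be rearranged or the absorber moved upstream. We have not studied this integration. The largest coupling falls only roughly as $L^{-1/2}$, however, and benchmark B shows that a position farther downstream would still probe couplings beyond the reach of FASER and SHiP.

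\appendix

\section{Photon Flux in the Fiducial Cone}
\label{sec:flux}

LHCf reports spectra for $\eta > 10.94$ and for $8.81 < \eta < 8.99$~\cite{LHCf}. These regions are a disk, $\theta < \theta_0 = 35.5~\murad$, and a ring between $\theta_1 = 249~\murad$ and $\theta_2 = 298~\murad$. We interpolate between them by taking the photon density per unit solid angle at fixed energy to be proportional to $e^{-E\theta/T}$. With $h(x) = (1+x)e^{-x}$, we have
\begin{equation}
\int_{\theta'}^{\theta''} \theta\, e^{-E\theta/T}\, d\theta = \frac{T^2}{E^2}\left[h(E\theta'/T) - h(E\theta''/T)\right] ,
\end{equation}
and therefore
\begin{equation}
\frac{\sigma_{\text{ring}}}{\sigma_{\text{disk}}} = \frac{h(E\theta_1/T) - h(E\theta_2/T)}{1 - h(E\theta_0/T)} \ .
\end{equation}
In the ranges 1.0--1.1, 2.0--2.2, 3--4, and 4--5 TeV, the measured ratios are 8.3, 2.8, 0.64, and 0.20. For $T = 0.24~\gev$ and $E = 1.05$, 2.1, 3.4, and 4.4 TeV, the formula gives 7.1, 2.4, 0.62, and 0.22. One parameter thus reproduces, to about 15\%, a ratio that varies by a factor of 40.

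The beam divergence was negligible in the LHCf run. At the HL-LHC, a normalized emittance of $2.5~\mu\m$ and $\beta^* = 15~\cm$~\cite{TDR} give a divergence of $47~\murad$ in each plane. Each photon direction is therefore shifted by a random vector $\vec\delta$ with zero mean and $\langle \delta^2\rangle = s^2$, where $s = 66.5~\murad$. The function $e^{-E\sqrt{v}/T}$ is convex in $v$, so Jensen's inequality gives
\begin{equation}
\left\langle e^{-E|\vec\theta - \vec\delta|/T}\right\rangle \ge e^{-E\sqrt{\theta^2 + s^2}/T} \ .
\end{equation}
We integrate this over $\theta < \theta_D$ and divide by the unsmeared integral over the LHCf disk. The flux in the fiducial cone is then at least $K(E)$ times the measured flux, where
\begin{equation}
K(E) = \frac{\int_s^{\rho} w\, e^{-Ew/T}\, dw}{\int_0^{\theta_0} w\, e^{-Ew/T}\, dw}
= \frac{h(Es/T) - h(E\rho/T)}{1 - h(E\theta_0/T)} \ ,
\end{equation}
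and $\rho = \sqrt{\theta_D^2 + s^2} = 120~\murad$.

Because $s > \theta_0$, every $w$ in the numerator exceeds every $w$ in the denominator, and so $K$ decreases with $E$. We may therefore use its value at the upper edge of each bin. At 3.4, 4.0, 4.5, and 5.0 TeV, we find $K = 2.90$, 2.44, 2.11, and 1.83, which give the entries of Table~\ref{tab:flux}.

\section{An Upper Bound on the Reach of a Beam Dump}
\label{sec:bound}

The logarithmic nature of the ceiling is discussed in Refs.~\cite{Dutta,Kim}. Here we derive an explicit inequality that includes the whole electromagnetic cascade. We use the usual high-energy description, in which photons are absorbed by pair production.

Call a photon first-generation if it does not descend from another photon. For each beam particle, the forward first-generation photons have total energy at most $E_0$, and so $\sum E^2 \le E_0^2$. This holds however the hadronic shower develops.

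A photon of energy $E$ produces leptons with energies $xE$ and $(1-x)E$, where $x$ has probability density $\frac97\left[1 - \frac43 x(1-x)\right]$~\cite{PDG}. The photons radiated by each lepton carry no more than that lepton's energy in total. They therefore satisfy $\sum E'^2 \le [x^2 + (1-x)^2]E^2$. The mean value of this factor is
\begin{equation}
1 - 2\langle x(1-x)\rangle = 1 - \frac{18}{7}\left(\frac16 - \frac{2}{45}\right) = \frac{24}{35} \ .
\end{equation}
Summing over generations, we obtain
\begin{equation}
\Big\langle \sum_{\text{all photons}} E^2 \Big\rangle \le E_0^2 \sum_{j=0}^\infty \left(\frac{24}{35}\right)^j = \frac{35}{11}E_0^2 < 3.2\, E_0^2 \ .
\label{eq:moment}
\end{equation}

Each photon converts to an ALP with the probability given in Eq.~(\ref{eq:P}). The factor $Z^2$ largely cancels in this ratio. For $m_a \to 0$, where $P_0$ is largest, it is $7.4$, $7.5$, and $8.0\times 10^{-4}$ in copper, molybdenum, and tungsten. We take $P_0 \le 10^{-3}$, which also leaves room for incoherent scattering.

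An ALP can be detected only if it reaches the decay volume, which happens with probability at most $e^{-kL/E}$. The function $E^{-2}e^{-kL/E}$ increases for $E \le kL/2$. For $kL \ge 2E_0$ and $E \le E_0$, it follows that
\begin{equation}
e^{-kL/E} \le \frac{E^2}{E_0^2}\, e^{-kL/E_0} \ .
\end{equation}
Summing over photons with Eq.~(\ref{eq:moment}) and multiplying by $N_p$ gives Eq.~(\ref{eq:ceiling}).

At fixed mass, the right-hand side of Eq.~(\ref{eq:ceiling}) is proportional to $k\,e^{-kL/E_0}$, which decreases in this range. Three events are therefore impossible above the larger root of
\begin{equation}
k = \frac{E_0}{L}\ln\left(1.07\times 10^{-3}\, N_p \left[\frac{\ga}{\gev^{-1}}\right]^2\right) ,
\end{equation}
where $\ga$ and $k$ are related by Eq.~(\ref{eq:k}). At $m_a = 100~\mev$, the four lower rows of Table~\ref{tab:reach} correspond to $k = 0.37$, 0.31, 0.72, and $2.0~\tev/\m$. The logarithm exceeds 11 for every entry in the table, so the condition $kL \ge 2E_0$ is met. Even if other production processes doubled the number of ALPs, the bounds on $\ga$ would rise by less than 4\%.

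\section{Attenuation of Multi-TeV Hadrons}
\label{sec:hadrons}

We use the spectrum-weighted moments familiar from cosmic-ray physics~\cite{Gaisser}. Let $M(z)$ be the mean of $\sum E^2$ over the hadrons at depth $z$. Suppose that hadrons have mean free path $\lambda$ and that a collision leaves on average a fraction $Z_2$ of $E^2$ in hadrons. Then $dM/dz = -M/\ell$, with $\ell = \lambda/(1-Z_2)$. The mean number of hadrons above $E_c$ is at most $M/E_c^2$, and so an incident hadron of energy $E$ yields
\begin{equation}
n(z) \le \frac{E^2}{E_c^2}\, e^{-z/\ell} \ .
\label{eq:attenuation}
\end{equation}

We take $\lambda$ to be the nuclear interaction length, 15.3 cm in copper and 9.95 cm in tungsten~\cite{PDG}. We set $Z_2 = 1/3$, the value for a leading particle with a flat energy spectrum. Mesons have a somewhat longer mean free path than this, but collisions with heavy nuclei are more inelastic than we assume. These choices give $\ell = 23.0~\cm$ and $14.9~\cm$, so the TAXN and the plug provide $15.2 + 23.5 = 38.7$ attenuation lengths. With one 7 TeV hadron per collision,
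\begin{equation}
N_{\text{front}} \lesssim N_{\text{inel}} \left(\frac73\right)^2 e^{-38.7} \approx 20 \ .
\end{equation}

A hadron that enters the tungsten from a beam hole has path length $z \ge bE/p_T$. The right-hand side of Eq.~(\ref{eq:attenuation}) is then largest at $E = E_c$, where it equals $e^{-p_b/p_T}$ with $p_b = bE_c/\ell \approx 460~\gev$. Particles from the IP move away from the LOS, so the inward $p_T$ has to be acquired by scattering.

We model the spectrum of hadrons above $E_c$ from one interaction as
\begin{equation}
\frac{dn}{dp_T} = \frac{C}{p_T^7}\left(1 - \frac{p_T}{p_m}\right)^4 , \qquad C = 60~\gev^6 \ , \quad p_m = 57~\gev \ .
\label{eq:pT}
\end{equation}
To fix $C$, we note that $\pi^0$ production in $pp$ collisions at $\sqrt s = 200~\gev$~\cite{PHENIX} is roughly described by $E\, d^3\sigma/dp^3 \approx 15~\text{mb}\;\gev^6/p_T^8$. Dividing by the inelastic cross section of 42 mb gives $2.2~\gev^6/p_T^7$ per unit rapidity. We multiply by a rapidity interval of $\ln(7/3)$, by 5 for other hadron species, and by 4.5 for the nuclear enhancement of hard collisions, and then round up. Our collisions have only $\sqrt s \le 115~\gev$, and measured spectra fall faster than the fourth power toward the kinematic limit. We therefore expect Eq.~(\ref{eq:pT}) to be an overestimate.

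With $y = p_b/p_T$ and $y_0 = p_b/p_m = 8.07$, the number of surviving hadrons per interaction is at most
\begin{equation}
\int_0^{p_m} \frac{dn}{dp_T}\, e^{-p_b/p_T}\, dp_T
= \frac{C}{p_b^6}\int_{y_0}^\infty y\,(y-y_0)^4 e^{-y}\, dy
= \frac{24\,C}{p_b^6}\,(5+y_0)\, e^{-y_0} = 6\times 10^{-16} \ .
\end{equation}
The integral is dominated by $p_T \approx 35~\gev$, for which the path is about 2 m long and lies within the tungsten. Seen from the nearest point of a beam hole, the cavity covers a fraction $\frac1\pi\arcsin(1.5/3.8) = 0.13$ of the azimuth. One such interaction per collision then gives
\begin{equation}
N_{\text{side}} \approx 0.13 \times 6\times 10^{-16}\, N_{\text{inel}} \approx 20 \ .
\end{equation}
This estimate neglects Fermi motion and repeated hard scattering, and it assumes that the tungsten has no gaps along the beam direction.

\end{document}
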